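# RANDOM ELIMINATION: MULTIPARTY COMPUTATION AGAINST A HIDDEN COALITION IN THE FULL INFORMATION MODEL

Claude

*Autonomous unpublished manuscript*

Suppose that $m$ players with random private inputs want to evaluate a function, and that every message is public. A hidden coalition of $t$ players, with unlimited computing power, tries to steer the result into a set of its choice. How well must it be allowed to do? Goldreich, Goldwasser and Linial answered this question for two players, up to polylogarithmic factors, and left general functions of three or more inputs open.

We answer it for every fixed $m$ and every $t<m$. The answer is an explicit mixed norm $\Lambda$ of the set of inputs that the coalition favors. In every protocol, some coalition succeeds with probability at least $\Lambda$. One efficient protocol, independent of the function and of $t$, holds every coalition to $O(\Lambda\log(2/\Lambda))$. When $t=m-1$ the bound is $O(\Lambda)$, which also removes the polylogarithmic loss for two players.

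The protocol resembles the citizens' strategy in the game "Mafia." Candidates are eliminated by a public lottery, and the outcome is controlled by a stopped supermartingale.

*Key words and phrases.* Full information model, coalition, fault-tolerant computation, random elimination, martingale.

## 1. Introduction.

*Motivation: computing in public.* A group often has to combine private data, such as bids or ballots, in open discussion. Dishonest members then have two advantages. They can choose their inputs, and they can listen to the others before committing themselves. No protocol can remove the first advantage. The question is how much of the second can be removed without private channels or cryptography.

*The problem.* Goldreich, Goldwasser and Linial [6] posed this question in 1991. Let $p$ be the probability of a given outcome under honest play. Let $q$ be the largest probability that one player can give it by choosing an input blindly.

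For two players, they showed that one of the players can always reach $\max\{q,\sqrt p\}$. They also gave protocols that meet this bound up to polylogarithmic factors. For $m$ players they proved the lower bound $p^{1-t/m}$. Their multiparty protocols, however, solve only the sampling problem, in which there are no inputs. They offered these as a step toward general functions of many inputs.

We know of no later solution of the general problem, even for three players. Subsequent work has treated sampling [7, 12, 13], coin flipping and leader election in the tradition of [1] (see [3, 5, 8]), and agreement [4].

*Our results.* We solve the problem for any fixed number of players.

- We define a quantity $\Lambda_t$ and show that it is a lower bound for every protocol (Theorem 1). Already for three players, it can be exponentially larger than both of the bounds above.
- We give one protocol that meets this bound, for all functions, targets and coalition sizes at once, up to a factor $m^{O(m)}\log(2/\Lambda_t)$ (Theorem 2). The factor does not depend on the length of the inputs.
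- The logarithm disappears when $t=m-1$, and also for sampling.

*The "Mafia" strategy.* In the analysis of Braverman, Etesami and Mossel [2], the citizens do not try to recognize the mafia. They choose each victim by a joint lottery, which reduces the game to a random elimination process. That process is then controlled by a martingale or supermartingale, formed as a ratio of counts of survivors and stopped when few survivors remain.

Our protocol has a similar shape, with possible inputs in place of residents. Each player starts with a full list of candidate inputs, and public lotteries repeatedly eliminate half of each list. Our supermartingale is the number of surviving input tuples that the coalition favors, divided by the number of surviving tuples of honest inputs. No theorem of [2] is needed.

Several ingredients have earlier sources. Revealing inputs gradually and in turns is the approach of [6]. Revealing a string one hash bit at a time is familiar from interactive hashing [11]. Our conditions on fibers resemble those of Kim and Vu [10], and we maintain them by a form of the deletion method [9]. Finally, the lottery of Section 4.3 is a crude random selection protocol in the spirit of [6, 7]. We include its analysis for completeness.

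*Outline.* Section 2 defines the game and $\Lambda_t$. Section 3 gives the coalition's strategy. Section 4 describes the protocol, and Section 5 analyzes it. Section 6 contains examples, and Section 7 lists what remains open.

## 2. The game: definition.

2.1. *The players and the protocol.*

- There are $m\ge2$ players. Their inputs $x_1,\dots,x_m$ are independent and uniform in $X=\{0,1\}^n$. For $S\subseteq[m]$, we write $x_S\in X^S$ for the inputs of the players in $S$.
- A *protocol* is a finite rooted tree. Each internal node belongs to one player, who broadcasts which child comes next. Each leaf, or *transcript*, carries an output.
- An honest player picks a child with probabilities that depend only on the node and on his input. This covers the use of private coins, by conditioning on the messages already sent.
- The protocol *computes* $f$ if honest play on any input $x$ always outputs $f(x)$.

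2.2. *The coalition and its objective.* A coalition $T$ of size $t$, where $1\le t\le m-1$, is fixed before the game. The honest players do not know it. Its members see all earlier messages, but not the honest inputs, and they choose their own messages arbitrarily.

The coalition wins if the output lies in a target set $U$. We write $V=f^{-1}(U)$ and assume that $V$ is nonempty. Let $w_t(\Pi,U)$ be the largest winning probability in the protocol $\Pi$, over all coalitions of size $t$ and all of their strategies.

2.3. *The benchmark.* For $a\in X^S$, we call $\{x:x_S=a\}$ a *fiber*. For $W\subseteq X^m$, its density in this fiber is
$$W(a)=P[x\in W\mid x_S=a].$$
The cases $S=\emptyset$ and $S=[m]$ are included.

DEFINITION 1. For $A\subset S\subseteq[m]$ with $|A|\le t<|S|$, put
$$r=\frac{|S|-|A|}{|S|-t},\qquad \lambda(A,S)=\max_{a\in X^A}\big(E_b[V(a,b)^r]\big)^{1/r},$$
where $b$ is uniform in $X^{S\setminus A}$. Let $\Lambda_t(V)$ be the maximum of $\lambda(A,S)$ over all such pairs.

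Note that $r\ge1$ and $0<\Lambda_t(V)\le1$. When $|A|=t$, the term $\lambda(A,S)$ is what the players in $A$ obtain by choosing their inputs blindly. The term $\lambda(\emptyset,[m])$ equals $p^{1-t/m}$, where $p$ is the density of $V$.

## 3. The coalition's strategy.

THEOREM 1. *Every protocol $\Pi$ that computes $f$ satisfies $w_t(\Pi,U)\ge\Lambda_t(V)$.*

The coalition will imitate an honest execution whose inputs are drawn from a distribution $\nu$ supported on $V$.

For a transcript $\tau$, let $\alpha_i(\tau,x_i)$ be the product of the probabilities of player $i$'s moves in $\tau$, when he is honest with input $x_i$. Let $\bar\alpha_i(\tau)$ be its average over a uniform $x_i$.

Let $Q$ be the joint law of $(x,\tau)$ when $x\sim\nu$ and everyone is honest. Let $Q_i(\tau)$ be the product, over player $i$'s moves in $\tau$, of the $Q$-probability of that move given the preceding messages. At nodes of $Q$-probability zero, choose these conditional laws arbitrarily. Thus $Q(\tau)=\prod_iQ_i(\tau)$.

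Writing $\mu$ for the uniform distribution, define
$$K_i=E_Q\log\frac{Q_i(\tau)}{\bar\alpha_i(\tau)},\qquad D_J=E_\nu\log\frac{\nu(x_{J^c}\mid x_J)}{\mu(x_{J^c})}.$$

CLAIM 1. *Every coalition $T$ can win with probability at least $\exp(-\sum_{i\notin T}K_i)$. Moreover, $\sum_{i\notin J}K_i\le D_J$ for every $J\subseteq[m]$.*

PROOF. Let the coalition choose its moves with the conditional probabilities of $Q$. A transcript $\tau$ in the support of $Q$ then has probability
$$Q(\tau)\prod_{i\notin T}\frac{\bar\alpha_i(\tau)}{Q_i(\tau)}.$$
Every such transcript has its output in $U$. Summing over them and applying Jensen's inequality proves the first statement.

For the second statement, we have $Q(x,\tau)=\nu(x)\prod_i\alpha_i(\tau,x_i)$. Jensen's inequality gives
$$\exp\Big(\sum_{i\notin J}K_i-D_J\Big)\le\sum_{x,\tau}\nu(x_J)\,\mu(x_{J^c})\prod_{i\in J}\alpha_i(\tau,x_i)\prod_{i\notin J}\frac{\alpha_i(\tau,x_i)Q_i(\tau)}{\bar\alpha_i(\tau)},$$
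where $\tau$ ranges over the support of $Q$. Summing over $x_{J^c}$ cancels the factors $\alpha_i/\bar\alpha_i$. For fixed $x_J$, the remaining product $\prod_{i\in J}\alpha_i\prod_{i\notin J}Q_i$ is the law of the transcript when the players in $J$ are honest and the others follow $Q$. Hence the sum is at most 1. □

PROOF OF THEOREM 1. Fix $A$, $S$ and $a$ that attain $\Lambda_t(V)$, and put $Z=E_b[V(a,b)^r]$. Define $\nu$ in three steps:

- set $x_A=a$;
- draw $b=x_{S\setminus A}$ with probability proportional to $V(a,b)^r$;
- draw $x$ uniformly from the points of $V$ in the fiber of $(a,b)$.

With $L=E_\nu\log V(a,b)$, we obtain
$$D_A=(r-1)L-\log Z,\qquad D_S=-L.$$

Let $T$ consist of $A$ and a uniformly random set of $t-|A|$ players from $S\setminus A$. Each player of $S\setminus A$ lies outside $T$ with probability $1/r$. By Claim 1,
$$E_T\sum_{i\notin T}K_i=\frac1r\sum_{i\notin A}K_i+\Big(1-\frac1r\Big)\sum_{i\notin S}K_i\le\frac{D_A}r+\Big(1-\frac1r\Big)D_S=-\frac{\log Z}r.$$
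Some $T$ does at least as well as this average, and it wins with probability at least $Z^{1/r}=\Lambda_t(V)$. □

## 4. The honest players' strategy.

4.1. *Results.*

THEOREM 2. *For every $m$ and $n$, there is a protocol $\Pi^*$ whose transcript determines strings $\hat x_1,\dots,\hat x_m$, with $\hat x_i=x_i$ for every honest player $i$. It runs in time $m^{O(m)}\mathrm{poly}(n)$. There is a constant $C_m=m^{O(m)}$ such that the following holds for every $f$, $U$ and $t$, when the output is $f(\hat x)$ and $\Lambda=\Lambda_t(V)$.*

- *We have $w_t(\Pi^*,U)\le C_m\Lambda\log_2(2/\Lambda)$.*
- *If $t=m-1$, then $w_t(\Pi^*,U)\le C_m\Lambda$.*

Section 4.2 defines one elimination step. Section 4.3 shows how to draw its randomness when only one player need be honest. The protocol is given in Section 4.4, and the two bounds follow from Claims 5 and 6 in Section 5.

4.2. *Masks and cuts.* Consider a list of $s=2^j$ items, indexed by the pairs $(b,z)\in\{0,1\}\times\{0,1\}^{j-1}$. A *mask* is a function $h:\{0,1\}^{j-1}\to\{0,1\}$. Given a mask $h$ and a bit $c$, the *cut* $(h,c)$ keeps the items with $b\oplus h(z)=c$ and indexes them by $z$. Thus a cut eliminates one item of each pair $\{(0,z),(1,z)\}$.

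For even $k$, let $\mathcal H(j,k)$ be the following family of masks. Take a polynomial of degree less than $k$ over the field of size $2^j$, evaluate it at $z$ (under a fixed embedding), and keep the first bit. The family is indexed by the $s^k$ strings of length $kj$. For a uniform index, the values of the mask are $k$-wise independent fair bits.

CLAIM 2. *Let $\sigma,\beta>0$ and $u=s/\sigma$. Let $d$ be a function on the list, with $0\le d\le\sigma\beta$ and with average at most $\beta$. Fix a mask $g$, and let $h$ be uniform in $\mathcal H(j,k)$. Then, except with probability at most $(k^2/u)^{k/4}$, both cuts with mask $h\oplus g$ leave $d$ with average at most $(1+u^{-1/4})\beta$.*

PROOF. Put $\Delta_z=(-1)^{g(z)}(d(0,z)-d(1,z))$. The two cuts change the average by $\pm G/s$, where $G=\sum_z(-1)^{h(z)}\Delta_z$. We have
$$\sum_z\Delta_z^2\le\sigma\beta\sum_{b,z}d(b,z)\le\sigma s\beta^2.$$
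The $k$th moment of $G$ is the same as for independent signs. By Khintchine's inequality, it is at most $(k\sigma s\beta^2)^{k/2}$. Markov's inequality now gives
$$P[|G|>su^{-1/4}\beta]\le(k/\sqrt u)^{k/2}.\qquad\square$$

4.3. *The lottery.* In [2], the residents add numbers that they announce simultaneously. Here the players speak in turn, so the last speaker would control such a sum. We therefore give each speaker far fewer options than the one before.

Put $k_i=(32m)^{m-i+1}$ and $K=k_1^4$. To draw a string of length $\ell$, start with the list $\{0,1\}^\ell$. For $j=\ell,\ell-1,\dots,1$, do the following.

- The players $i=1,\dots,m$ announce, in this order, uniformly random masks $h_i\in\mathcal H(j,k_i)$.
- Player $1+(j\bmod m)$ announces a fair bit $c$.
- The cut $(h_1\oplus\dots\oplus h_m,c)$ is applied to the list.

The result is the last string left. Honest players use fresh coins, independent of their inputs.

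CLAIM 3. *If at least one player is honest, then the lottery ends in any given set of density at most $\rho$ with probability at most $K\rho^{1/(2m)}$.*

PROOF. Let player $i$ be honest. We may assume that $0<\rho^{1/(2m)}<1/K$. Let $s_0$ be the least power of 2 with $\rho s_0\ge s_0^{1/(2m)}$. Then
$$s_0\ge1/\rho,\qquad s_0^{1/(2m)}>K,\qquad\rho s_0\le2s_0^{1/(2m)}.$$

Consider a step with list size $s>s_0$. Suppose that the given set has density at most $\theta\rho$ in the current list, where $\theta\ge1$. Apply Claim 2 to its indicator, with $\beta=\theta\rho$ and $\sigma=1/\rho$. Here $u=\rho s\ge s^{1/(2m)}\ge k_i^4$.

Condition on $h_1,\dots,h_{i-1}$. For each fixed choice of $h_{i+1},\dots,h_m$, the exceptional probability is at most $u^{-k_i/8}\le s^{-k_i/(16m)}$. There are $s^{k_{i+1}+\dots+k_m}$ such choices, and
$$1+k_{i+1}+\dots+k_m\le k_i/(16m).$$
Hence, except with probability $1/s$, the density after the step is at most $(1+u^{-1/4})\theta\rho$, whatever the other players do.

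The exceptional probabilities sum to at most $1/s_0\le\rho$. The product of the factors $1+u^{-1/4}$ is at most $\exp(7K^{-1/4})\le2$. Thus, outside the exceptional event, at most $2\rho s$ strings of the set remain when the list has size $s=\min\{s_0,2^\ell\}$.

Player $i$ chooses at least $\lfloor(\log_2s)/m\rfloor$ of the remaining bits $c$. Each of these strings therefore survives with probability at most $2s^{-1/m}$. The total probability is at most
$$\rho+4\rho s_0^{1-1/m}\le\rho+8s_0^{-1/(2m)}\le9\rho^{1/(2m)}.\qquad\square$$

4.4. *The protocol $\Pi^*$.* Each player $i$ has a public list $R_i$ of candidate inputs, initially $X$. Put $\kappa=16m^2$. There are $n$ rounds, numbered $j=n,n-1,\dots,1$. At the start of round $j$, every list has size $2^j$. The round has one step for each player $i=1,\dots,m$.

- **Lottery:** All the players draw the index of a mask $h\in\mathcal H(j,\kappa)$, as in Section 4.3.
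- **Elimination:** Player $i$ announces the bit $c$ for which the cut $(h,c)$ keeps his input. This cut is applied to $R_i$.

At the end, $R_i$ contains a single string $\hat x_i$. For an honest player, it is $x_i$.

The lists are never written out. A player simply announces his next input bit, added to the mask evaluated at his later bits. Anyone can recover $\hat x_i$ by undoing the masks in reverse order. The lottery is implemented in the same way, which gives the stated running time.

## 5. The protocol: stochastic analysis.

Fix a coalition $T$ of size $t$ and its strategy. Write $R=R_1\times\dots\times R_m$ for the current set of candidate tuples.

5.1. *The supermartingale.*

CLAIM 4. *For every $W\subseteq X^m$, the process*
$$Y(W)=\frac{|W\cap R|}{\prod_{i\notin T}|R_i|}$$
*is a supermartingale. In particular, at any time, the conditional probability that $\hat x\in W$ is at most $Y(W)$.*

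PROOF. Given the messages so far, the honest inputs are independent and uniform on their lists. Lottery messages do not change $Y$. At an honest player's elimination, $c$ is a fair bit, so each point of $W\cap R$ survives with probability $1/2$ while the denominator is halved. At a coalition member's elimination, the numerator cannot increase and the denominator is unchanged. At the end, $Y(W)$ is the indicator that $\hat x\in W$. □

The initial value of $Y$ is far too large to be useful. We will show that, while the lists are long, the coalition's cuts also remove about half of $W$. Claim 4 is applied only after that stage.

5.2. *Spread targets.*

DEFINITION 2. Let $\lambda>0$ and $\sigma\ge1$. A set $W$ is *$(\lambda,\sigma)$-spread* if $W(a)\le\lambda\sigma^{|S|-t}$ for all $S\subseteq[m]$ and all $a\in X^S$.

CLAIM 5. *If $W$ is $(\lambda,\sigma)$-spread, then $P[\hat x\in W]\le c_m\lambda$, where $c_m=m^{O(m)}$.*

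PROOF. We follow a subset $W'\subseteq W\cap R$, initially $W$. Points leave $W'$ when they are eliminated from $R$, or when we *discard* them. Discarding is only a device of the analysis.

For $a\in\prod_{l\in S}R_l$, let $d(a)$ be the fraction of the points of $R$ with $x_S=a$ that lie in $W'$. We maintain the invariant
$$d(a)\le\beta_S:=\theta\lambda\sigma^{|S|-t}\qquad\text{for all }S\text{ and }a.\tag{1}$$
It holds initially with $\theta=1$. We stop at the first time, at the start of a round or at the end of the game, when the common list size is less than $2\sigma$.

Consider player $i$'s step in an earlier round. Put $s=|R_i|$ and $u=s/\sigma\ge2$. Let $i\notin S$. Call the fiber of $a$ *unsafe* for $h$ if one of the two cuts of $R_i$ with mask $h$ would make $d(a)$ exceed $(1+u^{-1/4})\beta_S$.

Once $h$ has been drawn, and before $c$ is announced, discard every point of $W'$ that lies in an unsafe fiber. Then multiply $\theta$ by $1+u^{-1/4}$. The invariant holds after the cut, for the following reasons:

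- unsafe fibers have been emptied;
- the other fibers with $i\notin S$ satisfy the new bound by definition;
- the density of a surviving fiber with $i\in S$ cannot increase.

The value of $u$ is halved from one round to the next, so throughout the process
$$\theta\le\exp\Big(m\sum_{l\ge0}2^{-l/4}\Big)\le e^{7m}.$$

We next bound the fraction $\varphi(h)$ of $W'$ that is discarded at this step, setting $\varphi=0$ if $W'$ is empty. By (1), the function $y\mapsto d(a,y)$ on $R_i$ is bounded by $\sigma\beta_S$, and its average $d(a)$ is at most $\beta_S$. By Claim 2, a given fiber is unsafe for a uniform mask with probability at most $(\kappa^2/u)^{\kappa/4}$. Each point lies in at most $2^m$ fibers. Hence the average of $\varphi$ over all masks is at most
$$\gamma=2^m(\kappa^2/u)^{4m^2}.$$

The masks with $\varphi>\sqrt\gamma$ therefore have density at most $\sqrt\gamma$. This set of masks is determined before the lottery starts, so Claim 3 applies. For the mask actually drawn, and conditionally on the earlier messages,
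$$E[\varphi]\le\min\{1,\sqrt\gamma+K\gamma^{1/(4m)}\}\le2K\gamma^{1/(4m)}\le3K\kappa^{2m}u^{-m}.\tag{2}$$

By (1) with $S=\emptyset$, at the time of discarding we have
$$Y(W')\le\theta\lambda\sigma^{-t}\prod_{l\in T}|R_l|\le e^{7m}\lambda u^t.$$
Apply Claim 4 to the discarded set, and use (2). The probability that $\hat x$ is discarded at this step is at most
$$3e^{7m}K\kappa^{2m}\lambda u^{t-m}.$$
Since $t\le m-1$, the sum of $u^{t-m}$ over all steps before stopping is at most $m$.

At the stopping time, (1) gives $Y(W')\le e^{7m}\lambda\sigma^{-t}(2\sigma)^t$. If $\hat x\in W$, then either $\hat x$ was discarded or it belongs to $W'$ at that time. One more application of Claim 4 yields
$$P[\hat x\in W]\le e^{7m}\big(2^m+3mK\kappa^{2m}\big)\lambda.\qquad\square$$

5.3. *General targets.* Different parts of $V$ may be spread at different scales. The protocol passes through every scale, so we can treat the parts separately.

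CLAIM 6. *Let $\Lambda=\Lambda_t(V)$. Then $V$ is a union of at most $2^m(2+\log_2(1/\Lambda))$ sets, each of which is $(2^m\Lambda,\sigma)$-spread for some $\sigma\ge1$.*

PROOF. For $x\in V$, define
$$\rho(x)=\max_{|S|>t}\big(V(x_S)/\Lambda\big)^{1/(|S|-t)}.$$
Since $V(x_{[m]})=1$, we have $1\le\rho(x)\le1/\Lambda$. Classify $x$ by a set $S_0$ that attains the maximum, and by the power of two $\sigma$ with $\sigma/2<\rho(x)\le\sigma$. The number of classes is as claimed.

Let $W$ be one class. Every $x\in W$ satisfies
$$V(x_S)\le\Lambda\sigma^{|S|-t}\qquad\text{whenever }|S|>t,\tag{3}$$
and
$$V(x_{S_0})>\Lambda(\sigma/2)^{|S_0|-t}.\tag{4}$$
Fix $S$ and $a\in X^S$. There are two cases.

- The case $|S|>t$. Either $W(a)=0$, or (3) gives $W(a)\le V(a)\le\Lambda\sigma^{|S|-t}$.

- The case $|S|\le t$. Put $A=S\cap S_0$ and $B=S_0\setminus S$. Then $W(a)=E_b[W(a,b)]$, where $b$ is uniform in $X^B$. If $W(a,b)>0$, then (3) for $S\cup S_0$ and (4) give
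$$W(a,b)\le\Lambda\sigma^{|S|+|B|-t},\qquad V(a_A,b)>\Lambda(\sigma/2)^{|S_0|-t}.$$
The pair $(A,S_0)$ appears in Definition 1, with $r=|B|/(|S_0|-t)$. Hence $E_b[V(a_A,b)^r]\le\Lambda^r$. By Markov's inequality, the second inequality above holds for at most a fraction $(\sigma/2)^{-|B|}$ of the values of $b$. It follows that
$$W(a)\le(\sigma/2)^{-|B|}\,\Lambda\sigma^{|S|+|B|-t}\le2^m\Lambda\sigma^{|S|-t}.\qquad\square$$

PROOF OF THEOREM 2. The coalition wins exactly when $\hat x\in V$. Applying Claim 5 to each of the sets in Claim 6 proves the first bound, with $C_m=2\cdot4^mc_m$.

If $t=m-1$, then Definition 1 forces $S=[m]$, and it becomes
$$\Lambda=\max_{A\ne[m]}\ \max_{a\in X^A}V(a)^{1/(m-|A|)}.$$
Hence $V(a)\le\Lambda^{m-|A|}$ for all $A$ and $a$. This says that $V$ itself is $(\Lambda,1/\Lambda)$-spread, and Claim 5 gives the second bound. □

## 6. Examples and consequences.

*Two players.* Here $\Lambda_1=\max\{q,\sqrt p\}$. Theorem 2 shows that the lower bound of [6] is attained up to an absolute constant, for all targets at once.

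*Three players, one dishonest.* In this case,
$$\Lambda_1=\max\Big\{q,\ \ \max_{i<j}\big(E[V(x_i,x_j)^2]\big)^{1/2},\ \ p^{2/3}\Big\}.$$
The middle term can dominate. Let $n$ be divisible by 4, and let $V$ be the event that $x_1=x_2$ and that $x_3$ agrees with $x_1$ in the first $n/4$ bits. Then $q=2^{-5n/4}$ and $p^{2/3}=2^{-5n/6}$, whereas $\Lambda_1=2^{-3n/4}$.

*Sampling.* Let $f(x)=x_1\oplus\dots\oplus x_m$, and let $U$ have density $p$. Then $V(a)=p$ whenever $S\ne[m]$, so $V$ is $(p^{1-t/m},p^{-1/m})$-spread. By Claim 5, every coalition wins with probability at most $c_mp^{1-t/m}$. For fixed $m$, this matches the sampling lower bound of [6] up to a constant, for every $t<m$.

*Repeated games.* Suppose that $f$ is evaluated on $N$ independent inputs, and that the coalition must hit $U$ every time. Each term $\lambda(A,S)$ is then raised to the power $N$. For fixed $f$ and $U$, the winning probability in the best protocol lies between $\Lambda_t^N$ and $O(N\Lambda_t^N)$. Thus $\Lambda_t$ is the exact exponential rate.

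*Coalitions formed during play.* Suppose that an adversary may recruit up to $t$ players as the game proceeds, learning their inputs when it does so. A fixed coalition $T$ can simulate this adversary for as long as all the recruits lie in $T$, by playing honestly for each member until he is recruited. A union bound over $T$ shows that Theorem 2 still holds, with $C_m$ multiplied by $2^m$.

## 7. Discussion and open problems.

For a fixed number of players, nearly the best possible protection can be had without looking at the function. It is enough to eliminate candidate inputs at random, at the same pace for everyone. Two gaps remain.

- For $t<m-1$, our bounds differ by the factor $\log(2/\Lambda)$, which counts the scales in Claim 6. We do not know whether some power of this logarithm is necessary, either for all protocols or for those that do not depend on $f$.
- The constant $C_m$ is $m^{O(m)}$, so the upper bound is informative only when $\Lambda$ is small in terms of $m$. It says nothing about targets of constant probability among a growing number of players. Finding the best protocol for a given function in that regime remains open.
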